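\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gap}{\operatorname{gap}}

\title{When the Extreme Roots Control the Rest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Marcus--Spielman--Srivastava inequality for the largest
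root of a finite free convolution holds, with the same sharp constant, for
the sum of the $k$ largest roots, for every $k$ and all real-rooted inputs.
This settles the Ky Fan and Lidskii cases of the submodular Horn conjecture
of Leake and Ryder for the operator $1-\alpha D$, from which the conjecture
arose. The proof is a comparison principle for maps with doubly stochastic
Jacobian. It applies whenever convolution shrinks no interior gap of the
common factor. For an arbitrary common factor, we use a definite symmetric
pencil to prove the Ky Fan inequalities when one input is Hermite and the
other is a convolution of polynomials with two distinct roots. Finally, we
show that the converse conjecture of Leake and Ryder is true exactly in
degrees at most three. The submodular Horn conjecture is not settled in
full generality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
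Free convolution adds $R$-transforms. For polynomials, Marcus, Spielman,
and Srivastava replaced this identity by an inequality between largest
roots~\cite{MSS22}. Bounds of this kind are the analytic input in their
construction of bipartite Ramanujan graphs of all sizes~\cite{MSS18}. We
ask what the inequality becomes for the other roots.

Let $\cP_n$ be the set of monic real-rooted polynomials of degree $n$, and
let $\boxplus$ denote finite free additive convolution in degree $n$. List
the roots of $f\in\cP_n$ as $\lambda_1(f)\geq\dots\geq\lambda_n(f)$. For
$I\subset[n]=\{1,\dots,n\}$, put
\[
 \lambda_I(f)=\sum_{i\in I}\lambda_i(f),\qquad
 S_k(f)=\lambda_{[k]}(f),\qquad
 \gap_m(f)=\lambda_m(f)-\lambda_{m+1}(f).
\]
With $D=d/dx$ and $U_\alpha=1-\alpha D$, the inequality
of~\cite[\S1.3]{MSS22} reads
\begin{equation}\label{eq:mss}
 \lambda_1\bigl(U_\alpha(p\boxplus q)\bigr)+n\alpha
 \leq\lambda_1(U_\alpha p)+\lambda_1(U_\alpha q),
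 \qquad p,q\in\cP_n,\quad\alpha>0.
\end{equation}
The operator $U_\alpha$ is convolution with
$r_\alpha=x^{n-1}(x-n\alpha)$. Leake and Ryder showed that any
$r\in\cP_n$ can take the place of $r_\alpha$~\cite[Theorem~1.10]{LR18}:
\begin{equation}\label{eq:lr}
 \lambda_1(p\boxplus q\boxplus r)+\lambda_1(r)
 \leq\lambda_1(p\boxplus r)+\lambda_1(q\boxplus r).
\end{equation}

They then turned to interior roots, partly because such bounds were
expected to help with optimal paving. They call $(I,L,J,K)$ a
\emph{valid $4$-tuple} if
\begin{equation}\label{eq:valid}
 \lambda_I(p\boxplus q\boxplus r)+\lambda_L(r)
 \leq\lambda_J(p\boxplus r)+\lambda_K(q\boxplus r)
\end{equation}
for all $p,q,r\in\cP_n$. They call $(I,J,K)$ a \emph{Horn triple} if
$\lambda_I(A+B)\leq\lambda_J(A)+\lambda_K(B)$ for all Hermitian
$n\times n$ matrices. Their main conjecture is that $(I,I,J,K)$ is valid
for every Horn triple~\cite[Conjecture~2.3]{LR18}. Their converse
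conjecture is that every valid $4$-tuple arises from a Horn
triple~\cite[Conjecture~2.4]{LR18}.

The Ky Fan triples $([k],[k],[k])$ give the basic case,
\begin{equation}\label{eq:kyfan}
 S_k(p\boxplus q\boxplus r)+S_k(r)
 \leq S_k(p\boxplus r)+S_k(q\boxplus r).
\end{equation}
The Lidskii triples $(I,[k],I)$ and $(I,I,[k])$, where $k=|I|$, are the
next. When $r=x^n$, every Horn inequality follows from hyperbolicity and
the Helton--Vinnikov theorem~\cite[\S1.1]{LR18}. That route alone cannot
give \eqref{eq:kyfan}, whose matrix analogue fails already for diagonal
$2\times2$ matrices. On the other hand, the known proofs of \eqref{eq:mss}
and \eqref{eq:lr} use the fact that prescribing one root is a linear
condition on a polynomial. Prescribing a sum of roots is not.

\subsection{Main idea}
Fix $q$, and write \eqref{eq:kyfan} as a monotonicity statement. The
increment
\[
 F_k(f)=S_k(f\boxplus q)-S_k(f)
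\]
should not increase when $f=r$ is replaced by $f=p\boxplus r$. This
increment depends only on the gaps of $f$. The Jacobian of the root map is
doubly stochastic, so widening any gap lowers $F_k$. The whole difficulty
lies in the gaps that shrink.

For $r=r_\alpha$, only the first gap can shrink, since the others vanish.
We therefore move from $p\boxplus r$ back towards $r$, closing the lower
gaps and opening the first one just fast enough to keep $F_1$ constant.
Along this path $F_k$ can only increase. The reason is that the largest
root is one of the $k$ largest, so the derivatives of $F_k$ can be compared
with those of $F_1$ entry by entry. Inequality \eqref{eq:lr} then shows
that the path ends with a first gap at least as large as that of $r$.
Thus the bound on one root, taken for the same polynomial $q$, controls
every partial sum. The smallest root controls the last gap in the same way.

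A shrinking interior gap needs a different argument. When $q$ is Hermite,
the rate of growth of $S_k$ is a contour integral. We differentiate this
integral while the two distinct roots of $p$ move apart. In a
Helton--Vinnikov pencil for that motion, the moving matrix is an orthogonal
projection. The derivative then becomes a sum of squares of its
off-diagonal entries, with coefficients of one sign.

\subsection{Main results}
Our first result extends \eqref{eq:mss} to all partial sums. In degree two
the largest root is the only proper partial sum, so we assume $n\geq3$.

\begin{theorem}[Partial sums]\label{thm:mss}
Let $n\geq3$, $p,q\in\cP_n$, and $\alpha>0$. For $1\leq k\leq n$,
\begin{equation}\label{eq:main}
 S_k\bigl(U_\alpha(p\boxplus q)\bigr)+n\alpha
 \leq S_k(U_\alpha p)+S_k(U_\alpha q).
\end{equation}
More generally, if $1\in I\subset[n]$, then
\begin{equation}\label{eq:main-lidskii}
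 \lambda_I\bigl(U_\alpha(p\boxplus q)\bigr)+n\alpha
 \leq S_{|I|}(U_\alpha p)+\lambda_I(U_\alpha q).
\end{equation}
\end{theorem}

The constant $n\alpha$ is optimal for each $k$, since $p=x^n$ gives
equality. The theorem is a special case of a criterion that places no
condition on $q$ or on the two outer gaps.

\begin{theorem}[Only interior gaps matter]\label{thm:gaps}
Let $n\geq3$, and let $p,r\in\cP_n$ satisfy
\begin{equation}\label{eq:gap-condition}
 \gap_m(p\boxplus r)\geq\gap_m(r),\qquad 2\leq m\leq n-2.
\end{equation}
Then, for every $q\in\cP_n$ and every $I\subset[n]$,
\begin{equation}\label{eq:lidskii}
 \lambda_I(p\boxplus q\boxplus r)+\lambda_I(r)
 \leq S_{|I|}(p\boxplus r)+\lambda_I(q\boxplus r).
\end{equation}
In particular, if $\lambda_2(r)=\dots=\lambda_{n-1}(r)$, then the
conjectured inequality holds for all $p,q\in\cP_n$ and all Ky Fan and
Lidskii triples.
\end{theorem}

The next result allows any $r$ and restricts the other two inputs. Let
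$H_t=e^{-tD^2/2}x^n$ be the Hermite polynomial with parameter $t\geq0$.
Let $\mathcal T_n$ be the closure of the set of finite convolutions of
polynomials in $\cP_n$ with at most two distinct roots. It contains
$U_{\alpha_1}\cdots U_{\alpha_d}x^n$ for all real $\alpha_i$. It also
contains the expected characteristic polynomial of any real linear
combination of independent Haar-distributed projections.

\begin{theorem}[An arbitrary common factor]\label{thm:heat}
Inequality \eqref{eq:kyfan} holds for every $k$ and every $r\in\cP_n$ when
$p\in\mathcal T_n$ and $q=H_t$.
\end{theorem}

The converse conjecture has a short and complete answer.

\begin{theorem}[The converse conjecture]\label{thm:converse}
If $n\leq3$ and $(I,L,J,K)$ is a valid $4$-tuple, then $(I,J,K)$ is a Horn
triple. If $n\geq4$, then
\[
 I=L=J=\{n-1,n\},\qquad K=\{1,3\}
\]
is a valid $4$-tuple for which $(I,J,K)$ is not a Horn triple.
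\end{theorem}

These theorems do not prove \eqref{eq:kyfan} for three arbitrary
polynomials, and for $r=r_\alpha$ they do not cover every Horn triple.
Section~\ref{sec:questions} says exactly what remains.

\subsection{Discussion}
The closest earlier work is that of Leake and Ryder~\cite{LR18}. We use
their inequality \eqref{eq:lr} as an input and do not reprove it. Other
extensions of the bounds in~\cite{MSS22} treat rectangular
convolutions~\cite{GM22}, or compare convolutions of different
degrees~\cite{KSY26,Yu26}. Their root bounds concern the extreme roots.

For interior roots, the available tools are the Horn inequalities for
hyperbolic polynomials~\cite{BGLS01,Gur04} and the preservation of
majorization by real-rootedness preservers~\cite{BB10}. Applied to
$U_\alpha p$ and $U_\alpha q$, the former bound
$S_k(U_\alpha^2(p\boxplus q))$ by the right side of \eqref{eq:main}.
Theorem~\ref{thm:mss} strengthens this, because
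$S_k(U_\alpha f)\leq S_k(f)+n\alpha$. Example~\ref{ex:quartic} gives a
numerical comparison with another use of hyperbolicity.

Garza-Vargas, Srivastava, and Stier proved that the root Jacobian is doubly
stochastic and used this in their information
inequalities~\cite[Lemma~3.4]{GVS26}. Hashemi and Hyun proved that its
entries are strictly positive~\cite[Theorem~5.1]{HH26}, and our
Lemma~\ref{lem:jacobian} adapts their argument. Lemma~\ref{lem:pencil}
uses their technique of choosing a pencil for one direction and reading a
sum of squares from its off-diagonal entries~\cite[Theorem~1.1]{HH26}.
The comparison principle is similar in form to the domination principle
for potential matrices~\cite{DMS14}, although we use no result from that
theory.

Section~\ref{sec:prelim} collects the facts we quote.
Section~\ref{sec:comparison} proves the comparison principle, and
Section~\ref{sec:interior} deduces Theorems~\ref{thm:mss}
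and~\ref{thm:gaps}. Sections~\ref{sec:heat} and~\ref{sec:converse} prove
Theorems~\ref{thm:heat} and~\ref{thm:converse}.

\section{Finite free preliminaries}\label{sec:prelim}

For $p=\sum_i(-1)^ia_ix^{n-i}$ and $q=\sum_j(-1)^jb_jx^{n-j}$, the
convolution is
\begin{equation}\label{eq:definition}
 p\boxplus q=\sum_{m=0}^n(-1)^mx^{n-m}
 \sum_{i+j=m}\frac{(n-i)!\,(n-j)!}{n!\,(n-m)!}\,a_ib_j.
\end{equation}
We write $\boxplus_n$ when the degree needs to be shown. The operation is
bilinear, commutative, and associative, with identity $x^n$. It commutes
with differentiation and translation in either argument, and with
simultaneous real dilation of the roots. It preserves $\cP_n$~\cite{Wal22},
and $S_n(p\boxplus q)=S_n(p)+S_n(q)$. If $\deg g\leq n-1$, then
\begin{equation}\label{eq:degree}
 g\boxplus_nq=g\boxplus_{n-1}(q'/n).
\end{equation}
See~\cite[\S1]{MSS22} for these properties. Applying \eqref{eq:lr} to the
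reflected polynomials gives
\begin{equation}\label{eq:lr-bottom}
 \lambda_n(p\boxplus q\boxplus r)+\lambda_n(r)
 \geq\lambda_n(p\boxplus r)+\lambda_n(q\boxplus r).
\end{equation}

We use three further results.

First, Fujie proved that a root of $p\boxplus q$ of multiplicity
$\ell\geq2$ is the sum of a root of $p$ and a root of $q$ whose
multiplicities add up to $n+\ell$~\cite[Theorem~1.1]{Fuj25}. Hence
$p\boxplus q$ has simple roots as soon as one of $p,q\in\cP_n$ does.

Second, let $h(z,y,\sigma)$ be a real form of degree $n$, monic in $z$,
whose roots in $z$ are real for all real $y,\sigma$. Then
$h=\det(zI-yM-\sigma P)$ for some real symmetric matrices
$M,P$~\cite{HV07,LPR05}. Put $P_u(x)=\prod_j(x-u_j)$ for $u\in\R^n$. The
theorem applies to $(P_u\boxplus P_v)(z)$ whenever $u$ and $v$ are real
linear functions of $(y,\sigma)$.

Third, if the root vector of $q_1$ is majorized by that of $q_2$, then the
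root vector of $f\boxplus q_1$ is majorized by that of $f\boxplus q_2$, for
every $f\in\cP_n$. See~\cite{BB10} and~\cite[Corollary~1.8]{LR18}.

We need the root Jacobian at inputs with repeated roots. For this reason
we put the simplicity assumption on the fixed factor.

\begin{lemma}[The root Jacobian]\label{lem:jacobian}
Let $n\geq2$, and let $q\in\cP_n$ have simple roots. The map
\[
 \Gamma(u)=\bigl(\lambda_i(P_u\boxplus q)\bigr)_{i=1}^n
\]
is real analytic on $\R^n$. Its Jacobian
$E_{ij}=\partial\Gamma_i/\partial u_j$ is doubly stochastic, with strictly
positive entries.
\end{lemma}

\begin{proof}
The output roots are always simple, so they are analytic in $u$. The rows
of $E$ sum to one by translation covariance. The columns sum to one because
$\sum_i\Gamma_i(u)=\sum_ju_j+S_n(q)$.

Fix $u$ and $j$, and let $g=\prod_{l\ne j}(x-u_l)$. When $u_j$ is replaced
by $t$, the output is $a-tb$, where $a=(xg)\boxplus q$ and
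$b=g\boxplus q$. Since $q'$ has simple real roots, \eqref{eq:degree} shows
that $b$ has simple roots. At $\gamma=\Gamma_i(u)$, implicit
differentiation gives
\begin{equation}\label{eq:entry}
 E_{ij}=\frac{b(\gamma)}{(a-u_jb)'(\gamma)}.
\end{equation}
If this vanished, then $a(\gamma)=b(\gamma)=0$. For
$t=a'(\gamma)/b'(\gamma)$, the polynomial $a-tb$ would have a double root,
which is impossible. So $E_{ij}$ has constant sign on $\R^n$. At $u=0$ it
equals $1/n$, because $\Gamma_i$ is symmetric in the coordinates of $u$.
\end{proof}

\section{A comparison principle for doubly stochastic Jacobians}
\label{sec:comparison}

This section does not use convolution. Let $n\geq3$, and let
$\Gamma:\R^n\to\R^n$ be any smooth map whose Jacobian $E$ is everywhere
doubly stochastic with positive entries.

\subsection{Gap coordinates}
For $y\in\R^{n-1}$, put $u(y)=\sum_my_m\one_{[m]}$, where $\one_{[m]}$ is
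the indicator vector of $[m]$. Thus $u_m-u_{m+1}=y_m$. For a set
$I\subset[n]$ of size $k$, with $1\leq k\leq n-1$, define
\begin{equation}\label{eq:F}
 F_I(y)=\sum_{i\in I}\Gamma_i(u(y))-\sum_{j\leq k}u_j(y),
 \qquad C^I_m=-\frac{\partial F_I}{\partial y_m}.
\end{equation}
Translating $u(y)$ does not change $F_I$, since the rows of $E$ sum to one.
We have $C^I_m=\min(m,k)-\sum_{i\in I}\sum_{j\leq m}E_{ij}$, and therefore
\begin{equation}\label{eq:C}
 C^I_m=\sum_{j\leq m}\sum_{i\notin I}E_{ij}\quad(m\leq k),
 \qquad
 C^I_m=\sum_{j>m}\sum_{i\in I}E_{ij}\quad(m\geq k).
\end{equation}
So $F_I$ is strictly decreasing in each coordinate. Moreover,
\begin{equation}\label{eq:C-ends}
 C^I_1=\sum_{i\notin I}E_{i1}\leq1,\qquad
 C^I_{n-1}=\sum_{i\in I}E_{in}\leq1.
\end{equation}

The sets $[1]$ and $[n-1]$ correspond to the two extreme roots. We
abbreviate
\[
 A_m=C^{[1]}_m=\sum_{j>m}E_{1j},\qquad
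 B_m=C^{[n-1]}_m=\sum_{j\leq m}E_{nj}.
\]
The sequence $A$ is positive and strictly decreasing, and $B$ is positive
and strictly increasing. Let $T(I)\subset\{1,n-1\}$ contain $1$ exactly
when $1\in I$, and contain $n-1$ exactly when $n\notin I$. These are the
gaps that will be allowed to shrink.

\subsection{Trading an interior gap for an outer gap}
Suppose that the $m$-th gap closes, while the gaps in a set $T$ open so as
to keep $F_{[t]}$ fixed for $t\in T$. The next lemma says that the required
speeds are bounded, and that the exchange cannot lower $F_I$.

\begin{lemma}[The exchange inequality]\label{lem:exchange}
Let $\emptyset\ne T\subset T(I)$ and $1\leq m\leq n-1$. At every point of
$\R^{n-1}$, the linear system
\begin{equation}\label{eq:speeds}
 \sum_{s\in T}C^{[t]}_s\,a_{sm}=C^{[t]}_m\qquad(t\in T)
\end{equation}
has a unique solution. It satisfies $0\leq a_{sm}\leq1$ and
\begin{equation}\label{eq:exchange}
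 C^I_m\geq\sum_{s\in T}C^I_s\,a_{sm}.
\end{equation}
\end{lemma}

\begin{proof}
If $T$ has one element, the solution is $A_m/A_1$ or $B_m/B_{n-1}$. If it
has two, the determinant $d=A_1B_{n-1}-A_{n-1}B_1$ is positive, and
\[
 a_{1m}=\frac{A_mB_{n-1}-A_{n-1}B_m}{d}\geq0,\qquad
 a_{n-1,m}=\frac{A_1B_m-A_mB_1}{d}\geq0.
\]
Equation \eqref{eq:speeds} then gives $a_{1m}A_1\leq A_m\leq A_1$ and
$a_{n-1,m}B_{n-1}\leq B_m\leq B_{n-1}$. This proves the bounds on
$a_{sm}$.

Write $C_m=C^I_m$. Let $(\theta_t)_{t\in T}$ solve the transposed system
\[
 \sum_{t\in T}\theta_tC^{[t]}_s=C_s\qquad(s\in T),
\]
and set $\theta_t=0$ for $t\notin T$. Put $\theta=\theta_1$ and
$\theta'=\theta_{n-1}$. The right side of \eqref{eq:exchange} equals
$\theta A_m+\theta'B_m$. We must therefore show that
\[
 R_m=C_m-\theta A_m-\theta'B_m
\]
is nonnegative for every $m$.

We start at the two ends. Here $A_1=\sum_{i\ne1}E_{i1}$ and
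$A_{n-1}=E_{1n}$, while $B_1=E_{n1}$ and $B_{n-1}=\sum_{i\ne n}E_{in}$.
Comparison with \eqref{eq:C-ends} gives
\begin{equation}\label{eq:end-bounds}
\begin{aligned}
 1\in I&\quad\Longrightarrow\quad
   C_1\leq A_1\ \text{ and }\ C_{n-1}\geq A_{n-1},\\
 n\notin I&\quad\Longrightarrow\quad
   C_1\geq B_1\ \text{ and }\ C_{n-1}\leq B_{n-1}.
\end{aligned}
\end{equation}
If $T=\{1\}$, then $\theta=C_1/A_1\in[0,1]$, $R_1=0$, and $R_{n-1}\geq0$.
If $T=\{n-1\}$, then $\theta'=C_{n-1}/B_{n-1}\in[0,1]$, $R_{n-1}=0$, and
$R_1\geq0$. If $T=\{1,n-1\}$, then $R_1=R_{n-1}=0$, and
\eqref{eq:end-bounds} gives
\[
 \theta=\frac{C_1B_{n-1}-C_{n-1}B_1}{d}\geq0,\qquad
 \theta'=\frac{A_1C_{n-1}-A_{n-1}C_1}{d}\geq0.
\]
In this case $\theta A_1\leq C_1\leq A_1$ and
$\theta'B_{n-1}\leq C_{n-1}\leq B_{n-1}$. Thus, in all three cases,
$\theta,\theta'\in[0,1]$ and $R_1,R_{n-1}\geq0$.

It remains to move inwards. By \eqref{eq:C},
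\begin{align*}
 R_m-R_{m-1}&=\sum_{i\notin I}E_{im}+\theta E_{1m}-\theta'E_{nm},
   &&2\leq m\leq k,\\
 R_m-R_{m+1}&=\sum_{i\in I}E_{i,m+1}-\theta E_{1,m+1}+\theta'E_{n,m+1},
   &&k\leq m\leq n-2.
\end{align*}
If $\theta'\ne0$, then $n\notin I$, so the first sum contains $E_{nm}$. If
$\theta\ne0$, then $1\in I$, so the second sum contains $E_{1,m+1}$. Both
differences are therefore nonnegative. Hence $R_m\geq R_1\geq0$ for
$m\leq k$, and $R_m\geq R_{n-1}\geq0$ for $m\geq k$.
\end{proof}

We now integrate the exchange.

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let $T\subset T(I)$, and let $y,y'\in\R^{n-1}$ satisfy
\[
 y'_m\geq y_m\quad(m\notin T),\qquad
 F_{[t]}(y')\leq F_{[t]}(y)\quad(t\in T).
\]
Then $F_I(y')\leq F_I(y)$.
\end{theorem}

\begin{proof}
We use induction on $|T|$. For $T=\emptyset$, the claim is the
monotonicity of $F_I$.

Let $T\ne\emptyset$, and put $h_m=y'_m-y_m\geq0$ for $m\notin T$. Consider
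the differential equation
\[
 z(0)=y',\qquad
 \dot z_m=-h_m\quad(m\notin T),\qquad
 \dot z_s=\sum_{m\notin T}a_{sm}(z)\,h_m\quad(s\in T).
\]
By Lemma~\ref{lem:exchange}, the vector field is smooth and bounded on
$\R^{n-1}$. The solution thus exists up to time one. Along it,
\[
 \frac{d}{d\tau}F_I(z(\tau))
 =\sum_{m\notin T}h_m\Bigl(C^I_m-\sum_{s\in T}C^I_sa_{sm}\Bigr)\geq0.
\]
The same computation and \eqref{eq:speeds} show that $F_{[t]}$ is constant
for $t\in T$. The endpoint $z=z(1)$ therefore satisfies
\[
 z_m=y_m\quad(m\notin T),\qquad
 F_{[t]}(z)\leq F_{[t]}(y)\quad(t\in T),\qquad
 F_I(y')\leq F_I(z).
\]

If $z_s<y_s$ for every $s\in T$, strict monotonicity would give
$F_{[t]}(z)>F_{[t]}(y)$. So $z_s\geq y_s$ for some $s\in T$. The pair
$(y,z)$ then satisfies the hypotheses with $T\setminus\{s\}$ in place of
$T$, and induction gives $F_I(z)\leq F_I(y)$.
\end{proof}

\section{Bounds for interior roots}\label{sec:interior}

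The comparison principle requires an inequality for each outer gap that may
shrink. For convolution, these are exactly \eqref{eq:lr} and
\eqref{eq:lr-bottom}.

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
If $I$ is empty or equal to $[n]$, the two sides of \eqref{eq:lidskii}
agree. Let $k=|I|$ lie between $1$ and $n-1$. The hypothesis does not
involve $q$, so by continuity we may assume that $q$ has simple roots. We
apply Section~\ref{sec:comparison} to the map of Lemma~\ref{lem:jacobian}.

Let $y$ and $y'$ be the gap vectors of $r$ and $p\boxplus r$. Then
\[
 F_I(y)=\lambda_I(q\boxplus r)-S_k(r),\qquad
 F_I(y')=\lambda_I(p\boxplus q\boxplus r)-S_k(p\boxplus r).
\]
Inequality \eqref{eq:lr} says that $F_{[1]}(y')\leq F_{[1]}(y)$. Since
\[
 F_{[n-1]}(y)=S_n(q)-\lambda_n(q\boxplus r)+\lambda_n(r),
\]
and similarly for $y'$, inequality \eqref{eq:lr-bottom} says that
$F_{[n-1]}(y')\leq F_{[n-1]}(y)$.

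Put $T=T(I)$ and $N=\{1,n-1\}\setminus T$. Define $\hat y$ by
$\hat y_t=\min(y_t,y'_t)$ for $t\in N$, and $\hat y_m=y_m$ otherwise. By
\eqref{eq:gap-condition}, we have $y'_m\geq\hat y_m$ for every $m\notin T$.
Also $\hat y\leq y$ coordinatewise, so
\[
 F_{[t]}(y')\leq F_{[t]}(y)\leq F_{[t]}(\hat y)\qquad(t\in T).
\]
Theorem~\ref{thm:comparison} gives $F_I(y')\leq F_I(\hat y)$. Using
\eqref{eq:C-ends} and $\hat y_t\geq0$, we obtain
\begin{equation}\label{eq:almost}
 F_I(y')\leq F_I(y)+\sum_{t\in N}y_t.
\end{equation}

Summation by parts gives
\[
 S_k(r)-\lambda_I(r)
 =\sum_{m=1}^{n-1}\bigl(\min(m,k)-|I\cap[m]|\bigr)y_m.
\]
Every coefficient is nonnegative. The coefficient of $y_1$ is one when
$1\notin I$, and that of $y_{n-1}$ is one when $n\in I$. Hence
$\sum_{t\in N}y_t\leq S_k(r)-\lambda_I(r)$. Substituting this into
\eqref{eq:almost} proves \eqref{eq:lidskii}.

If $\lambda_2(r)=\dots=\lambda_{n-1}(r)$, then \eqref{eq:gap-condition}
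holds for every $p$. We may then also exchange $p$ and $q$, which gives
both families of Lidskii triples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mss}]
The roots of $r_\alpha$ are $(n\alpha,0,\dots,0)$, so
Theorem~\ref{thm:gaps} applies. We have $f\boxplus r_\alpha=U_\alpha f$,
and $\lambda_I(r_\alpha)=n\alpha$ when $1\in I$. Thus \eqref{eq:lidskii}
becomes \eqref{eq:main-lidskii}. Taking $I=[k]$ gives \eqref{eq:main}.
\end{proof}

The $R$-transform of~\cite{MSS22} is
$\lambda_1(U_{1/(nw)}p)-1/w$. Theorem~\ref{thm:mss} provides one
subadditive transform for each $k$.

\begin{corollary}[Subadditive transforms]\label{cor:transforms}
For $w>0$ and $1\leq k\leq n$, put
$\mathcal R^{(k)}_p(w)=S_k(U_{1/(nw)}p)-1/w$. Then, for all
$p_1,\dots,p_d\in\cP_n$,
\[
 \mathcal R^{(k)}_{p_1\boxplus\dots\boxplus p_d}(w)
 \leq\sum_{i=1}^d\mathcal R^{(k)}_{p_i}(w),
\]
with equality when $k=n$.
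\end{corollary}

\begin{proof}
For $d=2$ this is \eqref{eq:main} with $\alpha=1/(nw)$, and the general
case follows by induction. For $k=n$, we have
$\mathcal R^{(n)}_p(w)=S_n(p)$, which is additive.
\end{proof}

\begin{example}[A shrinking first gap]\label{ex:quartic}
Take $n=4$, $p=(x-1)^3(x+3)$, and $\alpha=7/8$. Then
\[
 U_\alpha p=(x-4)(x-1)^2(x+\tfrac52),\qquad r_\alpha=x^3(x-\tfrac72).
\]
The first gap shrinks from $7/2$ to $3$. The ordered root vectors differ by
$(\tfrac12,1,1,-\tfrac52)$. Ky Fan's inequality for a pencil in this
direction sees the two largest entries of the difference, and gives
\[
 S_2\bigl(U_\alpha(p\boxplus q)\bigr)-S_2(U_\alpha q)\leq2
\]
for every $q\in\cP_4$. Theorem~\ref{thm:mss} sees the first two entries
instead, and gives the bound $3/2$. Equality holds at $q=x^4$.
\end{example}

\begin{remark}
Interior gaps can shrink. For $r=(x^2-1)^2$ and $p=H_t$ with $t$ small,
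each double root splits on the scale $\sqrt t$, while the two pairs move
apart only on the scale $t$. So \eqref{eq:gap-condition} fails for $m=2$.
The next section covers this pair when $q$ is Hermite.
\end{remark}

\section{Repulsion across a gap}\label{sec:heat}

For $f\in\cP_n$ with simple roots and $1\leq k\leq n-1$, define
\[
 \Psi_k(f)=\sum_{i\leq k<j}\frac1{\lambda_i(f)-\lambda_j(f)}.
\]
This is the rate at which $S_k$ grows under the heat flow.
Theorem~\ref{thm:heat} will follow from its monotonicity.

\begin{proposition}[Monotonicity of the repulsion]\label{prop:repulsion}
Let $r\in\cP_n$ have simple roots. Let $a,b\geq1$ with $a+b=n$, and put
$p_s=(x-s)^ax^b$. Then $\Psi_k(p_s\boxplus r)$ is a nonincreasing function
of $s\geq0$.
\end{proposition}

\subsection{The projection pencil}
Fix $s>0$. Write $f=p_s\boxplus r$, with roots $\gamma_1>\dots>\gamma_n$,
and define
\[
 X=\frac1f\Bigl(\frac{p_s}{x-s}\boxplus r\Bigr),\qquad
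 Y=\frac1f\Bigl(\frac{p_s}{x}\boxplus r\Bigr),\qquad
 Z=\frac1f\Bigl(\frac{p_s}{x(x-s)}\boxplus r\Bigr).
\]
We regard these as rational functions of a complex variable $z$, and put
$\Delta=XY-Z$. Linearity of convolution gives
\begin{equation}\label{eq:first-order}
 \frac{f'}f=aX+bY,\qquad \frac{\partial_sf}{f}=-aX,\qquad X-Y=sZ.
\end{equation}
The last identity can be solved for $Y$:
\begin{equation}\label{eq:mobius}
 Y=\frac{X+s\Delta}{1+sX}.
\end{equation}
Thus $\Delta$ measures the failure of $Y$ to be a M\"obius function of $X$.
The pencil determines the form of this error.

\begin{lemma}[The off-diagonal formula]\label{lem:pencil}
There are numbers $c_{ij}\geq0$ such that
\begin{equation}\label{eq:delta}
 ab\,\Delta(z)=\sum_{i<j}\frac{c_{ij}}{(z-\gamma_i)^2(z-\gamma_j)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the root vector of $r$. The Helton--Vinnikov theorem gives
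real symmetric matrices $M,P$ with
\[
 \bigl(P_{(ys+\sigma)\one_{[a]}}\boxplus P_{y\rho}\bigr)(z)
 =\det(zI-yM-\sigma P).
\]
At $y=0$ the left side is $(z-\sigma)^az^b$. Hence $P$ is an orthogonal
projection. At $(y,\sigma)=(1,0)$ it is $f$, so we may choose an
orthonormal basis in which
$M=\operatorname{diag}(\gamma_1,\dots,\gamma_n)$. Setting $y=1$ and using
translation covariance, we get
\[
 \bigl((x-s-\sigma)^a(x-\tau)^b\boxplus r\bigr)(z)
 =\det\bigl(zI-M-\sigma P-\tau(I-P)\bigr).
\]

Apply $-\partial_\sigma\partial_\tau\log$ at $\sigma=\tau=0$. The left side
gives $ab(XY-Z)$. The right side gives $\tr(GPG(I-P))$, where
$G=(zI-M)^{-1}$. Put $g_i=(z-\gamma_i)^{-1}$. Since $P^2=P$, we have
$P_{ii}=\sum_jP_{ij}^2$, and so
\[
 \tr\bigl(GPG(I-P)\bigr)
 =\sum_ig_i^2P_{ii}-\sum_{i,j}g_ig_jP_{ij}^2
 =\sum_{i<j}P_{ij}^2(g_i-g_j)^2.
\]
This is \eqref{eq:delta} with $c_{ij}=P_{ij}^2(\gamma_i-\gamma_j)^2$.
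\end{proof}

\subsection{The sign of the derivative}

\begin{proof}[Proof of Proposition~\ref{prop:repulsion}]
The roots of $p_s\boxplus r$ are simple and smooth for all real $s$. It is
enough to show that the derivative is nonpositive at each $s>0$.

By \eqref{eq:entry} and Lemma~\ref{lem:jacobian}, applied to the fixed
factor $r$, the function $X$ has a positive residue at each $\gamma_i$. It
also vanishes at infinity. Hence $1+sX$ has one zero $\tilde\gamma_i$ in
each interval $(\gamma_{i+1},\gamma_i)$, where $\gamma_{n+1}=-\infty$, and
no other zeros. With $\Omega=\bigcup_i[\tilde\gamma_i,\gamma_i]$, its
logarithmic derivative is
\begin{equation}\label{eq:psi}
 \psi(z)=\frac{sX'}{1+sX}
 =\sum_i\Bigl(\frac1{z-\tilde\gamma_i}-\frac1{z-\gamma_i}\Bigr)
 =-\int_\Omega\frac{d\eta}{(z-\eta)^2}.
\end{equation}

Choose a positively oriented circle that meets the real axis once in
$(\gamma_{k+1},\tilde\gamma_k)$ and once to the right of $\gamma_1$. It is
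disjoint from $\Omega$. Let $\oint$ denote integration over this circle,
divided by $2\pi i$. The residue of $(f'/f)^2$ at $\gamma_i$ is
$2\sum_{j\ne i}(\gamma_i-\gamma_j)^{-1}$, so
\[
 \Psi_k(f)=\frac12\oint(f'/f)^2\,dz.
\]
The same circle works for nearby values of $s$. By \eqref{eq:first-order},
\[
 \frac{d}{ds}\Psi_k(f)=-a\oint(aX+bY)X'\,dz=-ab\oint YX'\,dz.
\]
Equation \eqref{eq:mobius} gives
\[
 YX'=\frac{X'}s-\frac{\psi}{s^2}+\Delta\psi.
\]
The first term integrates to zero. So does the second, because the circle
encloses $k$ zeros and $k$ poles of $1+sX$. Inserting \eqref{eq:delta} and
\eqref{eq:psi} into the third, we find
\begin{equation}\label{eq:derivative}
 \frac{d}{ds}\Psi_k(f)
 =\sum_{i<j}c_{ij}\int_\Omega
 \oint\frac{dz}{(z-\gamma_i)^2(z-\gamma_j)^2(z-\eta)^2}\,d\eta.
\end{equation}

We claim that each contour integral is nonpositive. Among the three points
$\gamma_i,\gamma_j,\eta$, those inside the circle lie to the right of those
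outside. If all three are on the same side, the integral is zero. Otherwise
one of them, say $c$, is alone on its side. Call the other two $c',c''$,
and put $g(z)=(z-c')^{-2}(z-c'')^{-2}$. If $c$ is inside, the integral is
$g'(c)$, which is negative because $c>c',c''$. If $c$ is outside, the
integral is $-g'(c)$, which is negative because $c<c',c''$. Therefore
\eqref{eq:derivative} is nonpositive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
For $k=n$ there is equality, so let $k\leq n-1$. By continuity, we may
assume that $p$ is a finite convolution of polynomials with at most two
distinct roots. Each factor is a translate of some $p_s$, and convolution
preserves simplicity. Repeated use of Proposition~\ref{prop:repulsion}
therefore gives
\[
 \Psi_k(p\boxplus g)\leq\Psi_k(g)
\]
for every $g\in\cP_n$ with simple roots.

For $f\in\cP_n$ and $\tau>0$, the polynomial
$f_\tau=f\boxplus H_\tau=e^{-\tau D^2/2}f$ has simple roots, because
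$H_\tau$ does. Its $i$-th root moves with velocity
\[
 \frac{f_\tau''(\lambda_i)}{2f_\tau'(\lambda_i)}
 =\sum_{j\ne i}\frac1{\lambda_i-\lambda_j}.
\]
Summing over $i\leq k$ gives $\partial_\tau S_k(f_\tau)=\Psi_k(f_\tau)$.
Consequently,
\[
 \frac{d}{d\tau}\bigl(S_k(p\boxplus r\boxplus H_\tau)
 -S_k(r\boxplus H_\tau)\bigr)
 =\Psi_k(p\boxplus r\boxplus H_\tau)-\Psi_k(r\boxplus H_\tau)\leq0.
\]
The difference is continuous at $\tau=0$. Comparing its values at $0$ and
$t$ proves \eqref{eq:kyfan}.
\end{proof}

\section{Valid inequalities outside Horn's list}\label{sec:converse}

Two Hermitian matrices can cancel. A convolution, by contrast, is always at
least as spread out as each of its factors. From degree four onwards, this
difference can be detected by index sets.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $n\geq4$, $I=\{n-1,n\}$, and $K=\{1,3\}$. Write $\mu(f)=S_n(f)/n$.
Every $f\in\cP_n$ satisfies
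\begin{equation}\label{eq:means}
 \lambda_I(f)\leq2\mu(f)\leq\lambda_K(f).
\end{equation}
The second inequality follows from
$n\mu(f)\leq2\lambda_1(f)+(n-2)\lambda_3(f)$, since $2/n\leq1/2$.

The root vector of $(x-\mu(q))^n$ is majorized by that of $q$.
Preservation of majorization gives
$\lambda_I(f\boxplus q)\leq\lambda_I(f)+2\mu(q)$. Taking $f=p\boxplus r$
and using \eqref{eq:means} twice, we obtain
\begin{align*}
 \lambda_I(p\boxplus q\boxplus r)+\lambda_I(r)
 &\leq\lambda_I(p\boxplus r)+2\mu(q)+2\mu(r)\\
 &\leq\lambda_I(p\boxplus r)+\lambda_K(q\boxplus r).
\end{align*}
So $(I,I,I,K)$ is valid. Now take $A=\operatorname{diag}(1,\dots,1,0,0)$
and $B=\operatorname{diag}(0,\dots,0,1,1)$. Then $\lambda_I(A+B)=2$, while
$\lambda_I(A)+\lambda_K(B)=1$. Hence $(I,I,K)$ is not a Horn triple.

Next let $n\leq3$, and let $(I,L,J,K)$ be valid. Setting $r=x^n$ in
\eqref{eq:valid} gives
\begin{equation}\label{eq:two-factor}
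 \lambda_I(p\boxplus q)\leq\lambda_J(p)+\lambda_K(q)
 \qquad(p,q\in\cP_n).
\end{equation}
Translating $p$ and $q$ separately shows that $|I|=|J|=|K|$. The common
size is $0$, $1$, $n-1$, or $n$. Sizes $0$ and $n$ give Horn triples
trivially.

For singletons $\{i\},\{j\},\{l\}$, take
\[
 p=(x-1)^{j-1}x^{n-j+1},\qquad q=(x-1)^{l-1}x^{n-l+1}.
\]
The right side of \eqref{eq:two-factor} vanishes. By
\eqref{eq:definition}, the coefficient of $(-1)^mx^{n-m}$ in $p\boxplus q$
is positive for $m\leq\min(j+l-2,n)$ and zero for larger $m$. This
real-rooted polynomial thus has exactly $\min(j+l-2,n)$ positive roots. It
follows that $i\geq j+l-1$, and Weyl's inequality shows that the triple is
Horn.

For sets of size $n-1$, subtract the identity for the sum of all roots and
reflect. This turns \eqref{eq:two-factor} into an inequality for
singletons. The same transformation preserves Horn triples, which completes
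the proof.
\end{proof}

\section{Further questions}\label{sec:questions}

For $r=r_\alpha$ with $\alpha>0$, the Horn triples with $1\notin I$ cause
no difficulty. In that case $\lambda_I(r_\alpha)=0$. Since $U_\alpha$ moves
every root weakly to the right, the inequality follows from the Horn
inequality for $U_\alpha p\boxplus U_\alpha q$. Theorem~\ref{thm:mss}
handles the Lidskii triples with $1\in I$. Our path changes one input at a
time, and does not reach the others.

\begin{question}[The remaining triples]
Does \eqref{eq:valid} hold for $r=r_\alpha$ and $L=I$ when $1\in I$ and
$(I,J,K)$ is a Horn triple in which neither $J$ nor $K$ is an initial
segment? The first case is $n=4$, $I=\{1,4\}$, and $J=K=\{1,3\}$.
\end{question}

For general $r$, Theorem~\ref{thm:gaps} restricts where \eqref{eq:kyfan}
could fail. In any counterexample, convolution with $p$ must shrink an
interior gap of $r$, and so must convolution with $q$. The infinitesimal
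Hermite case is a natural first test.

\begin{question}[Three or more distinct roots]
Is $\Psi_k(p\boxplus r)\leq\Psi_k(r)$ for every $p\in\cP_n$ and every
$r\in\cP_n$ with simple roots?
\end{question}

A positive answer would remove the condition $p\in\mathcal T_n$ from
Theorem~\ref{thm:heat}. Lemma~\ref{lem:pencil} extends to any division of
the roots of $p$ into two groups. What is lost with three distinct roots is
the single relation \eqref{eq:mobius} between the two groups.

\begin{thebibliography}{BGLS01}

\bibitem[BGLS01]{BGLS01}
H.~H. Bauschke, O.~G\"uler, A.~S. Lewis, and H.~S. Sendov,
\emph{Hyperbolic polynomials and convex analysis},
Canad. J. Math. \textbf{53} (2001), 470--488.

\bibitem[BB10]{BB10}
J.~Borcea and P.~Br\"and\'en,
\emph{Hyperbolicity preservers and majorization},
C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 843--846.

\bibitem[DMS14]{DMS14}
C.~Dellacherie, S.~Mart\'inez, and J.~San Mart\'in,
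\emph{Inverse $M$-matrices and ultrametric matrices},
Lecture Notes in Mathematics, vol.~2118, Springer, 2014.

\bibitem[Fuj25]{Fuj25}
K.~Fujie,
\emph{Regularity and convergence properties of finite free convolutions},
arXiv:2505.15575.

\bibitem[GVS26]{GVS26}
J.~Garza-Vargas, N.~Srivastava, and Z.~Stier,
\emph{Finite free information inequalities}, arXiv:2602.15822.

\bibitem[GM22]{GM22}
A.~Gribinski and A.~W. Marcus,
\emph{A rectangular additive convolution for polynomials},
Combinatorial Theory \textbf{2} (2022), no.~1, \#16.

\bibitem[Gur04]{Gur04}
L.~Gurvits,
\emph{Combinatorics hidden in hyperbolic polynomials and related topics},
arXiv:math/0402088.

\bibitem[HH26]{HH26}
B.~Hashemi and J.~Hyun,
\emph{When finite free curves split}, arXiv:2609.10367.

\bibitem[HV07]{HV07}
J.~W. Helton and V.~Vinnikov,
\emph{Linear matrix inequality representation of sets},
Comm. Pure Appl. Math. \textbf{60} (2007), 654--674.

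\bibitem[KSY26]{KSY26}
D.~Kunisky, D.~A. Spielman, and X.~Yu,
\emph{Inequalities for rank-two permanents and finite free convolutions},
arXiv:2608.28520.

\bibitem[LR18]{LR18}
J.~Leake and N.~Ryder,
\emph{On the further structure of the finite free convolutions},
arXiv:1811.06382.

\bibitem[LPR05]{LPR05}
A.~S. Lewis, P.~A. Parrilo, and M.~V. Ramana,
\emph{The Lax conjecture is true},
Proc. Amer. Math. Soc. \textbf{133} (2005), 2495--2499.

\bibitem[MSS18]{MSS18}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava,
\emph{Interlacing families IV: Bipartite Ramanujan graphs of all sizes},
SIAM J. Comput. \textbf{47} (2018), 2488--2509.

\bibitem[MSS22]{MSS22}
A.~W. Marcus, D.~A. Spielman, and N.~Srivastava,
\emph{Finite free convolutions of polynomials},
Probab. Theory Related Fields \textbf{182} (2022), 807--848.

\bibitem[Wal22]{Wal22}
J.~L. Walsh,
\emph{On the location of the roots of certain types of polynomials},
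Trans. Amer. Math. Soc. \textbf{24} (1922), 163--180.

\bibitem[Yu26]{Yu26}
X.~Yu,
\emph{Generalization of an inequality for finite free additive convolution},
arXiv:2612.39513.

\end{thebibliography}

\end{document}
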